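\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lh}{\mathfrak{h}}
\newcommand{\lj}{\mathfrak{j}}
\newcommand{\lk}{\mathfrak{k}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\fus}{\circledast}
\newcommand{\pz}{\partial_z}
\newcommand{\fz}{[\![z]\!]}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sto}{Sto}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fis}{Fis}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
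\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem*{plainthm}{Theorem}
\newtheorem*{plaincor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\begin{document}

\title[Quasi-Hamiltonian Geometry of Arbitrary Polar Parts]
{Quasi-Hamiltonian Geometry of\\ Arbitrary Polar Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected complex reductive group. Boalch attached a complex
quasi-Hamiltonian $G$-space to each generic coadjoint orbit of the jet group
$G(\IC[z]/z^k)$. We show that no genericity is needed. Every coadjoint orbit,
and indeed every holomorphic Hamiltonian space $X$ of a jet group, determines a
complex quasi-Hamiltonian $G$-space $\cC(X)$, a moduli space of connections on
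a disc. The construction turns products into fusion and induction into fission,
and it varies holomorphically as poles collide. Moreover $\cC(X)$ is always
diffeomorphic to $X$. It need not be algebraic, nor biholomorphic to $X$.
\end{abstract}

\maketitle

\section{Introduction}

Alekseev, Malkin and Meinrenken \cite{AMM} build the symplectic moduli spaces
of flat $G$-connections on a surface by fusion and reduction, using one double
for each handle and one conjugacy class for each puncture. A conjugacy class is
a multiplicative version of a coadjoint orbit of $G$, and corresponds to a
simple pole. At a pole of order $k$, the polar part of a connection moves in a
coadjoint orbit $O$ of $G_k=G(\IC[z]/z^k)$. The main theorem of Boalch's paper
\cite{B07} supplies the multiplicative version of $O$ when the leading
coefficient is regular semisimple. It says that
$$\wt\cC=G\times(U_+\times U_-)^{k-1}\times\lt$$
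is a quasi-Hamiltonian $G\times T$-space, where $U_\pm$ are the unipotent
radicals of opposite Borel subgroups containing the maximal torus $T$. The
reductions $\cC$ of $\wt\cC$ by $T$ correspond to the generic orbits.

That theorem has since been extended to all untwisted irregular types
\cite{B09,B14} and to twisted ones \cite{BY}. Resonant simple poles are treated
in \cite{B11}, and \cite{LS} places fission spaces in a general theory of
surfaces with domain walls. In all of these moduli problems the irregular type
is fixed in advance, since it dictates what the Stokes data are. A general
coadjoint orbit does not fix it. For example the $SL_2$-connections
$$\begin{pmatrix}0&z^{-3}\\ b&0\end{pmatrix}dz\qquad(b\in\IC)$$
have the same polar part. The singularity is regular for $b=0$, and otherwise
it is irregular and ramified, with exponential factors depending on $b$.

Our purpose is to remove every hypothesis on the orbit. Let $\Delta\subset\IC$
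be a closed disc, $p$ a point of its boundary, and $D=\sum k_i(a_i)$ an
effective divisor in its interior. Put $G_D=\prod G_{k_i}$, so that $\g_D^*$ is
the space of polar parts along $D$. Let $(X,\omega_X)$ be any holomorphic
Hamiltonian $G_D$-space, with moment map $\Phi:X\to\g_D^*$. Consider triples
$(x,A,\Psi)$, where $x\in X$, $A$ is a meromorphic connection on $\Delta$ with
polar part $\Phi(x)$, and $\Psi$ is a fundamental solution of $A$ near $p$. Let
$\cC(X)$ be the set of such triples modulo holomorphic gauge transformations.

\begin{plainthm}
The set $\cC(X)$ is a Hausdorff complex manifold of the same dimension as $X$.
It is a complex quasi-Hamiltonian $G$-space, with action
$\Psi\mapsto\Psi g^{-1}$, with moment map the monodromy of $\Psi$ around
$\partial\Delta$, and with two-form
\begin{equation}\label{eq:main}
\boxed{\ \ \omega=2\pi i\,\omega_X+
\frac12\int_{\partial\Delta}(\Psi^*\theta,\pz\Psi^*\theta)\,dz\ \ }
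\end{equation}
in any gauge with $\Psi(p)=1$. The spaces $\wt\cC$ and $\cC$ of \cite{B07},
with their two-forms, are the cases where $X$ is a generic extended orbit and a
generic coadjoint orbit respectively.
\end{plainthm}

This is Theorem \ref{thm:main} together with Corollary \ref{cor:boalch}. More
generally, the functor $\cC$ turns symplectic induction along any untwisted
irregular type into gluing with the fission space of \cite{B14} (Theorem
\ref{thm:fission}). An equivariant version does the same for the twisted
fission spaces of \cite{BY}, for twists of finite order (Theorem
\ref{thm:twist}). Products of Hamiltonian spaces placed at distinct poles
become fusion products (Proposition \ref{prop:fusion}).

Since \eqref{eq:main} does not involve Stokes data, it remains regular when
the singularity degenerates. In particular we obtain:

\begin{plaincor}
The space $\cC$ of \cite{B07} for a pole of order $k$ is the central fibre of a
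smooth holomorphic family of quasi-Hamiltonian $G$-spaces over a neighbourhood
of $0\in\IC^k$, whose very general fibre is a fusion product of $k$ simple pole
spaces.
\end{plaincor}

For comparison, Hiroe and Yamakawa \cite{HY} relate wild and tame character
varieties by Poisson birational maps, Hiroe \cite{Hi} unfolds the additive
moduli spaces, and the unfolded Stokes data of \cite{HLR} are defined over
sectorial domains in the parameter space.

We also determine the underlying real manifold. Let $K\subset G$ be a maximal
compact subgroup. Theorem \ref{thm:real} gives an explicit $K$-equivariant real
analytic diffeomorphism $X\to\cC(X)$. If the pairing is real on $\lk$, this
identifies $2\pi\re\omega_X$ with $\im\omega$, up to a universal two-form pulled
back from $G$.

One would like $\cC(X)$ to be algebraic, as the earlier spaces are, at least
when $X$ is a coadjoint orbit. This is false (Example \ref{eg:nonalg}), so the
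analytic category cannot be avoided in the theorem above. Nor can the
diffeomorphism $X\to\cC(X)$ be made holomorphic in general (Example
\ref{eg:res}).

Several ingredients come from earlier work. The integral in \eqref{eq:main} is
the two-form $\varpi$ of \cite{AMM}, and for a nonresonant simple pole
$X\mapsto\cC(X)$ is the exponentiation of Hamiltonian spaces defined there. We
compute with a product due to \v Severa \cite{Se}. The contour argument in
Section \ref{sn:stokes} is of the kind used in \cite{Wo,Kr,B07}. The use of
connections with a reflection symmetry in Section \ref{sn:add} goes back to
\cite{AM} and \cite{B01}, which concern coadjoint orbits of $K$.

\section*{Notation/Conventions}

Fix a nondegenerate invariant symmetric bilinear form $(\,,)$ on $\g=\Lie G$.
Our signs agree with \cite{B07}. Thus $\theta=g^{-1}dg$,
$\ov\theta=(dg)g^{-1}$ and $\eta=\frac1{12}(\theta,[\theta,\theta])$, and
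fundamental vector fields are $v_\xi=-\frac{d}{dt}e^{t\xi}\cdot m|_{t=0}$. For
$\g$-valued one-forms we put
$(\alpha,\beta)(V,W)=(\alpha_V,\beta_W)-(\alpha_W,\beta_V)$. A subscript $V$
means evaluation on, or differentiation along, the tangent vector $V$.

A connection is recorded by the $\g$-valued function $A(z)$ in the equation
$\pz\Psi=A\Psi$, and $G$-valued solutions $\Psi$ are called fundamental. The
gauge action is $g[A]=gAg^{-1}+(\pz g)g^{-1}$. Except in $dz$, the symbol $d$
is the exterior derivative on a space of parameters, with $z$ held fixed, and
pullbacks such as $\Psi^*\theta$ are understood in the same way.

Elements of $\g_D^*$ are rational functions $B:\IP^1\dashrightarrow\g$ vanishing
at $\infty$, with poles bounded by $D$. They pair with jets by
$\langle B,\xi\rangle=\sum_i\Res_{a_i}(B,\xi)\,dz$. A Hamiltonian space has an
invariant holomorphic symplectic form and an equivariant moment map with
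$\omega_X(v_\xi,\cdot)=d\langle\Phi,\xi\rangle$.

We will use two standard facts without further comment. A holomorphic
bijection between complex manifolds of the same dimension is biholomorphic. A
holomorphic principal $G$-bundle on an open Riemann surface is trivial
\cite{Gr}.

\section{Quasi-Hamiltonian $G$-spaces}

\begin{defn}[\cite{AMM,B14}]
A \emph{complex quasi-Hamiltonian $G$-space} is a complex $G$-manifold with an
invariant holomorphic two-form $\omega$ and a holomorphic map $\mu$ to $G$,
equivariant for conjugation, such that

\noindent(QH1). $d\omega=\mu^*\eta$.

\noindent(QH2). $\omega(v_\xi,\cdot)=\frac12\mu^*(\theta+\ov\theta,\xi)$ for
all $\xi\in\g$.

\noindent(QH3). $\ker\omega\cap\ker d\mu=0$ at every point.
\end{defn}

Given the first two axioms, (QH3) is equivalent to the version used in
\cite{B07}; see \cite[Remark 5.3]{ABM}.

Let $N$ be a manifold. Following \cite{Se}, multiply pairs consisting of a map
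$N\to G$ and a complex two-form on $N$ by the rule
$$(g_1,\beta_1)\bullet(g_2,\beta_2)=
\bigl(g_1g_2,\ \beta_1+\beta_2-\tfrac12(g_1^*\theta,g_2^*\ov\theta)\bigr).$$
This is a group law, with $(g,\beta)^{-1}=(g^{-1},-\beta)$. We write $g$ for
$(g,0)$. If $\Omega$ is a pair we put
$$\Omega+\beta=\Omega\bullet(1,\beta),\qquad
\Omega^g=g^{-1}\bullet\Omega\bullet g .$$
The pairs $(1,\beta)$ are central, so $(\Omega^g)^h=\Omega^{gh}$. Note that
\begin{equation}\label{eq:orth}
g\bullet h=gh\quad\text{if $g,h$ take values in subgroups with orthogonal Lie
algebras.}
\end{equation}
The fusion product $M_1\fus M_2$ of \cite{AMM} is $M_1\times M_2$ with the
diagonal action and the pair $(\mu_1,\omega_1)\bullet(\mu_2,\omega_2)$.

\begin{eg}[Fission \cite{B14}]\label{eg:fission}
Let $Q\in z^{-1}\lt[z^{-1}]$ be an irregular type, and let $H\subset G$ be the
centraliser of its coefficients. A ray from $0$ is \emph{supported} by a root
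$\alpha$ if the leading term of $\alpha(Q)$ is real and negative on it. List
the rays supported by some root as $\ell_1,\dots,\ell_s$, turning positively
from a ray $\ell_0$ supported by none. The roots supporting $\ell_j$ span a
unipotent group $\Sto_j$. It is normalised by $H$, and its Lie algebra is
orthogonal to $\lh$.

The fission space is $\cA(Q)=G\times H\times\prod\Sto_j$. Its $H$-valued moment
map is $h^{-1}$. Its $G$-valued moment map and its two-form
\cite[Theorem 7.6]{B14} are the components of
$C^{-1}\bullet h\bullet S_s\bullet\dots\bullet S_1\bullet C$. Gluing it to a
quasi-Hamiltonian $H$-space $M$ sets $h=\mu_M$, and gives
\begin{equation}\label{eq:fis}
\begin{gathered}
\Fis_QM=\Bigl(G\times\prod\Sto_j\times M\Bigr)\big/H,\\
(\mu,\omega)=
C^{-1}\bullet(\mu_M,\omega_M)\bullet S_s\bullet\dots\bullet S_1\bullet C .
\end{gathered}
\end{equation}
Here $(g,h)\in G\times H$ sends $(C,S_j,m)$ to $(hCg^{-1},hS_jh^{-1},hm)$. We
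use only these formulae, and not the fact that they satisfy the axioms.
\end{eg}

Now let $A$ be a smooth family of connections parameterised by $N$, and let
$\gamma$ be a path from $a$ to $b$ avoiding the poles. For a family $\Psi$ of
fundamental solutions along $\gamma$, put
$$I_\gamma(\Psi)=\frac12\int_\gamma(\Psi^*\theta,\pz\Psi^*\theta)\,dz,\qquad
P_\gamma(A)=\Psi(b)\bullet\Psi(a)^{-1}+I_\gamma(\Psi).$$
The next lemma collects the properties of the form $\varpi$ of \cite{AMM} that
we need.

\begin{lem}\label{lem:hol}
\emph{1)} $P_\gamma(A)$ depends only on $A$ and the homotopy class of $\gamma$.
If $\gamma_2\gamma_1$ denotes $\gamma_1$ followed by $\gamma_2$, then
$P_{\gamma_2\gamma_1}=P_{\gamma_2}\bullet P_{\gamma_1}$.

\emph{2)} If $P_\gamma(A)=(h,\varpi)$ then $d\varpi=h^*\eta$.

\emph{3)} Let $F$ be a family of gauge transformations defined along $\gamma$,
and put $f=F^*\theta$. Then
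$$P_\gamma(F[A])=F(b)\bullet P_\gamma(A)\bullet F(a)^{-1}+\int_\gamma\kappa\,dz,
\qquad \kappa=\tfrac12(f,\pz f)-d(A,f).$$
\end{lem}

\begin{proof}
Put $\psi=\Psi^*\theta$. Differentiating $\pz\Psi=A\Psi$ gives
\begin{equation}\label{eq:var}
\pz\psi=\Psi^{-1}(dA)\Psi .
\end{equation}

1) Let $\chi=\Psi\Psi(a)^{-1}$ and $u=\chi^*\theta$. Then
$\psi=\Psi(a)^{-1}u\Psi(a)+\psi(a)$, so
$I_\gamma(\Psi)=I_\gamma(\chi)+\frac12(\psi(a),\psi(b))$. Also
$\Psi(b)\bullet\Psi(a)^{-1}=\chi(b)-\frac12(\psi(a),\psi(b))$. Thus
$P_\gamma=(\chi(b),I_\gamma(\chi))$ for every $\Psi$. The integrand is
holomorphic in $z$, which gives homotopy invariance. Multiplicativity follows
by using a single $\Psi$ along $\gamma_2\gamma_1$.

2) Since $du=-\frac12[u,u]$, we have
$\frac12d(u,\pz u)=\frac14([u,u],\pz u)=\frac1{12}\pz(u,[u,u])$. Integrate, using
$u(a)=0$.

3) Put $w=\Psi^{-1}f\Psi$, so that $(F\Psi)^*\theta=w+\psi$. Integration by
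parts gives
$$I_\gamma(F\Psi)=I_\gamma(\Psi)-\tfrac12(w,\psi)\Big|_a^b
+\int_\gamma\bigl(\tfrac12(w,\pz w)+(w,\pz\psi)\bigr)dz .$$
The boundary terms are absorbed by $F\bullet\Psi=F\Psi-\frac12(w,\psi)$. By
\eqref{eq:var} the integrand is $\frac12(f,\pz f-[A,f])+(f,dA)$, and this
equals $\kappa$ because $df=-\frac12[f,f]$.
\end{proof}

By part 1), if $\gamma$ is a loop based at $a$ then $P_\gamma(A)^{\Psi(a)}$ does
not change when the loop and its base point are deformed, with $\Psi$ continued
accordingly.

For $\xi:N\to\g$, let $\Exp\xi$ be the pair $P_{[0,1]}(\xi)$ attached to the
constant connection $\xi$. Its first component is $e^\xi$. If $\xi$ takes values
in $\lt$ its second component vanishes, since $(d\xi,d\xi)=0$.

\section{New Examples}

Let $\cO$ be the Banach space of continuous maps $\Delta\to\g$ which are
holomorphic in the interior. Let $\G$ be the complex Banach Lie group of $C^1$
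maps $\Delta\to G$ which are holomorphic in the interior. It acts on any
Hamiltonian $G_D$-space $X$ through its jets along $D$. Let
$$Z=\{(x,A,\Psi)\mid x\in X,\ A\in\Phi(x)+\cO,\
\Psi\text{ a fundamental solution of $A$ near }p\}.$$
Using $\Psi(p)$ as a coordinate identifies $Z$ with $X\times\cO\times G$. Define
$$\cC(X)=Z/\G,\qquad g\cdot(x,A,\Psi)=(gx,g[A],g\Psi).$$
The boundary regularity is only a convenience: a holomorphic gauge
transformation between two such connections over the interior lies in $\G$,
because it solves a linear differential equation with coefficients continuous
up to the boundary.

Let $\gamma$ be the positive loop $\partial\Delta$ based at $p$. Continuation
along $\gamma$ takes $\Psi$ to $\Psi\mu$ for some $\mu\in G$.

\begin{thm}\label{thm:main}
$\cC(X)$ is a Hausdorff complex manifold of dimension $\dim X$. It is a
quasi-Hamiltonian $G$-space with action $\Psi\mapsto\Psi g^{-1}$, moment map
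$\mu$ and two-form \eqref{eq:main}. If $X$ is a Hamiltonian
$G_D\times T$-space, with second moment map $\Phi_T:X\to\lt$, then $\cC(X)$ is a
quasi-Hamiltonian $G\times T$-space with moment map $(\mu,e^{2\pi i\Phi_T})$.
\end{thm}

Before the proof we give two examples showing what cannot be added to this
statement. In both, $G=SL_2(\IC)$ and there is a single pole, at $0$.

\begin{eg}\label{eg:res}
Let $O$ be the orbit of $\Lambda/z$, where $\Lambda=\diag(1,-1)$. An element
$c\in G$ fixes the point of $\cC(O)$ given by $A=\Lambda/z$, $\Psi=z^\Lambda$
exactly when $z^\Lambda cz^{-\Lambda}$ is holomorphic at $0$, that is, when $c$
is upper triangular. So $\cC(O)$ contains a copy of $\IP^1$ (compare
\cite{B11}), and is not biholomorphic to the affine variety $O$.
\end{eg}

\begin{eg}\label{eg:nonalg}
Let $O\subset\g_2^*$ be the orbit of
$B=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)/z^2$. Each point
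of $\cC(O)$ has a representative with polar part exactly $B$. Let $b=A_{21}(0)$
for such a representative. A gauge transformation fixing $B$ is congruent to
$\pm\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ modulo $z^2$,
and so does not change $b$. As the map $\G\to O$, $g\mapsto g\cdot B$ has local
holomorphic sections, $b$ is a holomorphic function on $\cC(O)$.

The transformation $\diag(z,1)$ takes $A$ to a connection with a simple pole
and residue $\left(\begin{smallmatrix}1&1\\b&0\end{smallmatrix}\right)$. Hence
$\mu=1$ forces $b=n(n+1)$ for some $n\in\IZ$. Each such value occurs, because
$\left(\begin{smallmatrix}0&z^{-2}\\n(n+1)&0\end{smallmatrix}\right)$ has the
single-valued solutions $(z^m,mz^{m+1})^{\mathrm t}$ for $m=n$ and $m=-n-1$. So
$\mu^{-1}(1)$ has infinitely many connected components. Therefore $\cC(O)$ has
no structure of algebraic variety for which $\mu$ is a morphism.
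\end{eg}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:quot} in the appendix, $\cC(X)$ is a manifold of the stated
dimension and $Z\to\cC(X)$ is a principal $\G$-bundle. For a smooth family of
triples parameterised by $N$, put
\begin{equation}\label{eq:Omega}
\Omega(x,A,\Psi)=P_\gamma(A)^{\Psi(p)}+2\pi i\,x^*\omega_X .
\end{equation}
Its first component is $\mu$. When $\Psi(p)=1$ its second component is
\eqref{eq:main}.

We claim that $\Omega$ is unchanged by any family $g:N\to\G$ of gauge
transformations. Put $f=g^*\theta$. Since $(f,\pz f)$ has no poles, Lemma
\ref{lem:hol} and the residue theorem give
$$P_\gamma(g[A])^{g(p)\Psi(p)}=P_\gamma(A)^{\Psi(p)}
-2\pi i\,d\langle\Phi(x),f\rangle .$$
On the other hand $\omega_X(v_\xi,v_{\xi'})=-\langle\Phi,[\xi,\xi']\rangle$, so
\begin{align*}
(gx)^*\omega_X(V,W)&=\omega_X(x_V-v_{f_V},\,x_W-v_{f_W})\\
&=\omega_X(x_V,x_W)+\langle\Phi_V,f_W\rangle-\langle\Phi_W,f_V\rangle
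-\langle\Phi,[f_V,f_W]\rangle .
\end{align*}
That is, $(gx)^*\omega_X=x^*\omega_X+d\langle\Phi(x),f\rangle$, which proves the
claim. Evaluating $\Omega$ on local holomorphic sections of $Z\to\cC(X)$
therefore gives a global holomorphic pair $(\mu,\omega)$ on $\cC(X)$, whose
pullback to any family is \eqref{eq:Omega}.

Axiom (QH1) follows from part 2) of Lemma \ref{lem:hol}, on choosing sections
with $\Psi(p)=1$.

By \eqref{eq:Omega}, the action map $G\times\cC(X)\to\cC(X)$ pulls
$(\mu,\omega)$ back to
$$g\bullet(\mu,\omega)\bullet g^{-1}=\Bigl(g\mu g^{-1},\
\omega-\tfrac12(g^*\theta,\mu^*\ov\theta)
+\tfrac12((g\mu)^*\theta,g^*\theta)\Bigr).$$
Holding $g$ fixed shows that $\mu$ is equivariant and $\omega$ is invariant.
Evaluating at $g=1$ on the vectors $(-\xi,0)$ and $(0,W)$ gives (QH2). An
additional torus acts on $x$ alone, so for $\xi$ in its Lie algebra
$\omega(v_\xi,\cdot)=2\pi i\,d(\Phi_T,\xi)$. This is (QH2) for
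$e^{2\pi i\Phi_T}$.

Axiom (QH3) is proved in the appendix.
\end{proof}

Let $\Delta_1,\dots,\Delta_m$ be disjoint closed discs in the interior of
$\Delta$ whose interiors cover $D$, and let $D_i$ be the part of $D$ in
$\Delta_i$. Join $p$ to a point of each $\partial\Delta_i$ in such a way that
the resulting loops $\gamma_i$ around the $\Delta_i$ freely generate the
fundamental group of the complement, and $\gamma=\gamma_1\cdots\gamma_m$.

\begin{prop}\label{prop:fusion}
For Hamiltonian $G_{D_i}$-spaces $X_i$, restriction to the discs $\Delta_i$ is
an isomorphism of quasi-Hamiltonian $G$-spaces
$$\cC(X_1\times\dots\times X_m)\cong\cC(X_1)\fus\cdots\fus\cC(X_m).$$
In particular $\cC(X)$ does not change when the disc is shrunk. Moreover each
point of $\cC(X)$ is represented by a connection on $\IC$ with poles only in
$D$.
\end{prop}

\begin{proof}
Restrict $A$, and continue $\Psi$ along the chosen paths. This map is
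holomorphic and equivariant. It respects the pairs $(\mu,\omega)$ because
$P_\gamma=P_{\gamma_1}\bullet\dots\bullet P_{\gamma_m}$.

If two triples have the same image, their solutions $\Psi,\Psi'$ have the same
monodromy along each $\gamma_i$. So $\Psi'\Psi^{-1}$ is single-valued outside
the $\Delta_i$. It extends over each $\Delta_i$ by hypothesis, and is a gauge
equivalence between the triples.

Conversely, given triples on the $\Delta_i$, take the flat bundle with
monodromies $\mu_i$ on the complement in $\IC$ of slightly smaller discs. Glue
in the given connections by matching the fundamental solutions. Trivialising
the resulting holomorphic bundle on $\IC$ gives a preimage, defined on all of
$\IC$.
\end{proof}

The construction also works with parameters. Let $D_s$ be a holomorphic family
of divisors in the interior of $\Delta$, indexed by a complex manifold $S$. By
a \emph{holomorphic family of Hamiltonian spaces} we mean a holomorphic
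submersion $X\to S$, with a holomorphic $\G$-action, relative two-form and map
$\Phi$ that make each fibre $X_s$ a Hamiltonian $G_{D_s}$-space.

\begin{prop}\label{prop:family}
For such a family the spaces $\cC(X_s)$ are the fibres of a holomorphic
submersion $\cC(X)\to S$. The action, the moment map and the relative two-form
are holomorphic on $\cC(X)$.
\end{prop}

\begin{proof}
Lemma \ref{lem:quot} applies to the total space $Z=X\times\cO\times G$. The
submersion $Z\to S$ is $\G$-invariant, so it descends to a submersion on the
quotient. Formula \eqref{eq:Omega}, evaluated on local holomorphic sections, is
holomorphic in all the variables.
\end{proof}

\section{Stokes Data}\label{sn:stokes}

In this section we compute $\cC(X)$ when $X$ has a fixed irregular type. Take
$\Delta$ centred at $0$ and $D=k(0)$.

First let $k=1$ and write $\Phi=\Lambda/z$. Suppose that $\ad\Lambda(x)$ has no
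nonzero integer eigenvalue, for any $x\in X$. Then each connection with polar
part $\Lambda/z$ is $F[\Lambda/z]$ for a unique $F\in\G$ with $F(0)=1$. After a
further constant gauge transformation, each point of $\cC(X)$ has a unique
representative of the form $(x,\Lambda/z,(z/p)^\Lambda)$. Thus
\begin{equation}\label{eq:simple}
\cC(X)\cong X,\qquad(\mu,\omega)=\Exp(2\pi i\Lambda)+2\pi i\,\omega_X .
\end{equation}
If $X$ is the orbit of a regular element $\Lambda\in\lt$, this is the simple
pole space $G/T$. It covers the conjugacy class of $e^{2\pi i\Lambda}$, and is
equal to it when $[G,G]$ is simply connected.

Now let $k$ be arbitrary. Take $Q$ and $H$ as in Example \ref{eg:fission}, with
$Q$ of pole order less than $k$ and with $p\in\ell_0$. Put $\g(0)=\lh$. For
$m\ge1$ let $\g(m)$ be the sum of the root spaces for which $\alpha(Q)$ has a
pole of order $m$. Then
$$\lj=\bigoplus_{m\ge0}z^{m+1}\g(m)\fz$$
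is a Lie algebra normalised by $H$. Let $J\subset G_k$ be the unipotent group
corresponding to its image in $\g_k$. For a Hamiltonian $H$-space $Y$ with
moment map $\Lambda:Y\to\lh$, define
$$\Ind_QY=G_k\times_{HJ}Y,$$
where $J$ acts trivially on $Y$.

Put $B=\pz Q+\Lambda/z$, and consider the closed two-form
$\omega_Y+d\langle B,\theta\rangle$ on $G_k\times Y$. A vector $(\xi,V)$ at
$(1,y)$ lies in its kernel if and only if
$\omega_Y(V,\cdot)=d(\Lambda,\xi(0))$ and $[B,\xi]$ has polar part
$\Lambda_V/z$. On $\g(m)$ with $m\ge1$, the leading term of $\ad B$ is
$z^{-m-1}$ times an invertible operator. So these conditions say that
$\xi\in\Lie(HJ)$ and $V=v_{\xi(0)}$, and the kernel is the tangent space to the
$HJ$-orbit. The form therefore descends to a symplectic form on $\Ind_QY$,
which is a Hamiltonian $G_k$-space with moment map $[g,y]\mapsto g\cdot B$.

Write $\cC_H(Y)$ for the space given by Theorem \ref{thm:main} for the group
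$H$ and a simple pole at $0$, and $\G_H$ for the corresponding gauge group.

\begin{thm}\label{thm:fission}
For every $Q$ and $Y$ there is a $G$-equivariant biholomorphism
$$\cC(\Ind_QY)\cong\Fis_Q\cC_H(Y)$$
under which the moment map and the two-form are given by \eqref{eq:fis}.
\end{thm}

We begin with the formal reduction, which is classical apart from the need to
keep track of the point $x$.

\begin{lem}\label{lem:formal}
Let $(x,A,\Psi)$ be a triple for $\Ind_QY$. There are $\wh F\in G\fz$, $y\in Y$
and an $\lh$-valued connection $L$ on $\Delta$ with polar part $\Lambda(y)/z$,
such that $x=[\wh F,y]$ and $A=\wh F[\pz Q+L]$. They are unique up to
$(\wh F,y,L)\mapsto(\wh Fh^{-1},h(0)y,h[L])$ with $h\in\G_H$.
\end{lem}

\begin{proof}
After a gauge transformation we may assume $x=[1,y]$. Suppose that
$A=\pz Q+L+R$, with $L$ an $\lh$-valued Laurent polynomial and
$R\in z^n\g\fz$. This holds for $n=0$ with $L=\Lambda/z$. We look for
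$\xi\in z^n\lj$ such that
$$\pz\xi-[\pz Q+L,\xi]\equiv R\pmod{z^{n+1}}.$$
On $\g(m)$ with $m\ge1$ this can be solved, by the form of the leading term
noted above. On $\lh$ it can be solved if $n+1-\ad\Lambda$ is invertible. For
the finitely many other $n$, we first move the $\lh$-component of the leading
term of $R$ into $L$. Then $e^{-\xi}[A]$ has the same shape with $n+1$ in place
of $n$. The product of the successive factors $e^\xi$ converges to some
$\wh F\in\exp\lj$, which proves existence.

Two choices differ by some $h\in G\fz$ with $h[\pz Q+L_1]=\pz Q+L_2$. In a
faithful representation, split $h$ into blocks according to the eigenvalues of
$Q$. Comparing terms of lowest order shows that the blocks between distinct
eigenvalues vanish. So $h\in H\fz$ and $\pz h=L_2h-hL_1$. This system has a
simple pole, so $h$ converges, and then extends to an element of $\G_H$.
\end{proof}

Let $(y,L,\chi)$ be a triple for $Y$. Put $A^0=\pz Q+L$ and $\Psi^0=e^Q\chi$,
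continued in the positive sense from $\ell_0$ to $\ell_{s+1}:=\ell_0$. For
$0\le j\le s$, the $j$th sector will mean a germ at $0$ of a sector slightly
wider than that between $\ell_j$ and $\ell_{j+1}$. We need the following
classification theorem; see \cite{LR} for $GL_n$, \cite[\S2]{B02} for generic
$Q$, and \cite[Appendix A]{B14} in general.

\smallskip
\noindent(S). \emph{Let $\wh F\in G\fz$ be such that $A=\wh F[A^0]$ converges.
Then there are unique $S_j\in\Sto_j$, and unique holomorphic $G$-valued maps
$F_j$ on the sectors, asymptotic to $\wh F$, such that $F_j[A^0]=A$,
$F_s=F_0$ along $\ell_0$, and}
\begin{equation}\label{eq:jump}
F_{j-1}=F_j\Sigma_j\ \text{ along }\ell_j,\qquad
\Sigma_j:=\Psi^0S_j(\Psi^0)^{-1}\qquad(1\le j\le s).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:fission}]
Take a holomorphic family of data $(C,S_j,y,L,\chi)$. We construct maps $F_j$
with the jumps \eqref{eq:jump} by Malgrange's smooth gluing. Near $\ell_j$ the
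map $\Sigma_j$ tends to $1$ exponentially as $z\to0$, together with all its
derivatives and locally uniformly in the parameters. Let $\rho_j(\arg z)$ be a
cutoff function, equal to $1$ near $\ell_j$ and supported in a narrow sector.
Put $\phi_{j-1}=\exp(\rho_j\log\Sigma_j)$ and $\phi_s=1$. These smooth maps have
the jumps \eqref{eq:jump}. So the forms $(\ov\partial\phi_j)\phi_j^{-1}$ patch
to a smooth form $\alpha$, flat at $z=0$.

Since $\alpha$ is a multiple of $d\ov z$ and is holomorphic in the parameters,
it is integrable. By the Koszul--Malgrange theorem \cite{KM} we can solve
$g^{-1}\ov\partial g=-\alpha$ locally near $z=0$, with $g$ smooth and holomorphic
in the parameters. Then the maps $F_j=g\phi_j$ are holomorphic and have the
required jumps. Together with their derivatives, they are asymptotic to the
Taylor series $\wh F\in G\fz$ of $g$. As $\Sigma_j[A^0]=A^0$, the connections
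$F_j[A^0]$ patch to a meromorphic connection $A=\wh F[A^0]$ near $0$. Set
$$x=[\wh F,y],\qquad\Psi=F_0\Psi^0C .$$
Any other choice of $F_j$ with the same jumps and with asymptotic expansions in
$G\fz$ differs from this one by a holomorphic gauge transformation, by
Riemann's extension theorem. By Proposition \ref{prop:fusion} we thus obtain a
well defined point of $\cC(\Ind_QY)$, depending holomorphically on the data.

Acting on $(y,L,\chi)$ by $h\in\G_H$ replaces $F_j$ by $F_jh^{-1}$, and the
action of $H$ in \eqref{eq:fis} leaves $\Sigma_j$ and $\Psi^0C$ unchanged. So we
have a holomorphic $G$-equivariant map
$\Fis_Q\cC_H(Y)\to\cC(\Ind_QY)$. Lemma \ref{lem:formal} and (S) provide an
inverse. Both sides have dimension $\dim Y+\sum_{m\ge1}(m+1)\dim\g(m)$, so the
map is biholomorphic.

To compute \eqref{eq:Omega}, shrink $\gamma$ to the circle of radius $t$. Let
$q_j$ be its point on $\ell_j$, and $\gamma_j$ its arc from $q_j$ to $q_{j+1}$.
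Put $\Theta_j=F_j\bullet\Psi^0$. Lemma \ref{lem:hol} gives
$$P_{\gamma_j}(A)=\Theta_j(q_{j+1})\bullet\Theta_j(q_j)^{-1}
+I_{\gamma_j}(\Psi^0)+\int_{\gamma_j}\kappa_j\,dz,$$
where $\kappa_j$ is formed from $F_j$ and $A^0$. At $q_j$ we have
$F_{j-1}=F_j\bullet\Sigma_j+\frac12(F_j^*\theta,\Sigma_j^*\ov\theta)$, and the
last term tends to zero with $t$. Since $\Psi^0$ takes values in $H$,
\eqref{eq:orth} gives $\Sigma_j\bullet\Psi^0=\Psi^0\bullet S_j$. Hence
$$\Theta_j(q_j)^{-1}\bullet\Theta_{j-1}(q_j)=S_j+o(1).$$
At the base point $F_s=F_0$. Also $e^Q$ is central in $H$ and independent of the
parameters. So
$$\Theta_0(q_0)^{-1}\bullet\Theta_s(q_{s+1})+I_\gamma(\Psi^0)
=P_\gamma(L)^{\chi(q_0)}.$$
Finally, each $\kappa_j$ differs by a bounded term from the polar part of the
formal series $-d(A^0,\wh F^*\theta)$. Therefore
$$\sum_j\int_{\gamma_j}\kappa_j\,dz\ \longrightarrow\
-2\pi i\,d\langle B,\wh F^*\theta\rangle
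=2\pi i\,(y^*\omega_Y-x^*\omega_X).$$
Now multiply the $P_{\gamma_j}(A)$ together and conjugate by $\Psi(q_0)$, or
equivalently by $\Theta_0(q_0)\bullet C$. This gives
$$\Omega(x,A,\Psi)=C^{-1}\bullet\Omega(y,L,\chi)\bullet
S_s\bullet\dots\bullet S_1\bullet C+o(1).$$
Only the error term can depend on $t$, so it is zero.
\end{proof}

\begin{cor}\label{cor:boalch}
Suppose $Q$ has a pole of order $k-1\ge1$ with regular leading coefficient. Let
$\wt O=\Ind_Q(T^*T)$ be the extended orbit, and let $O$ be the coadjoint orbit
of $\pz Q+\Lambda/z$, where $\Lambda\in\lt$. Then $\cC(\wt O)\cong\wt\cC$ and
$\cC(O)\cong\cC$, with the quasi-Hamiltonian structures of \cite{B07}.
\end{cor}

\begin{proof}
Here $H=T$, so $\cC_T(Y)$ is given by \eqref{eq:simple}. By
\cite[Lemma 2.4]{B02} the rays $\ell_j$ fall into $2k-2$ consecutive blocks, and
the Stokes groups of successive blocks multiply isomorphically onto $U_+$ and
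$U_-$ alternately. By \eqref{eq:orth}, no two-form arises from multiplying
within a block, or from moving $e^{2\pi i\Lambda}$ past the Stokes factors by
conjugating them. Take $Y=T^*T=T\times\lt$ and use the slice $\{1\}\times\lt$,
on which $\omega_Y$ vanishes. We obtain
$\cC(\wt O)=G\times(U_+\times U_-)^{k-1}\times\lt$, with
$$(\mu,\omega)=C^{-1}\bullet S_{2k-2}\bullet\dots\bullet S_1\bullet
e^{2\pi i\Lambda}\bullet C .$$
The second action of $T$ on $T^*T$ has moment map $-\Lambda$. It induces the
action $(C,S_j)\mapsto(tC,tS_jt^{-1})$, with moment map $e^{-2\pi i\Lambda}$.

As in \cite{B07}, put $\epsilon=e^{\pi i\Lambda/(k-1)}$ and
$$d_j=\epsilon^{-j}S_{2k-1-j}^{-1}\epsilon^{j-1},\quad
e_j=\epsilon^{j+2-2k}S_j\epsilon^{2k-1-j},\quad
D_j=d_j\cdots d_1C,\quad E_j=e_j\cdots e_1C .$$
By \eqref{eq:orth} and $(d\Lambda,d\Lambda)=0$, the powers of $\epsilon$
telescope to give
$$(\mu,\omega)=(d_{k-1}\bullet\dots\bullet d_1\bullet C)^{-1}\bullet
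(e_{k-1}\bullet\dots\bullet e_1\bullet C).$$
Now $(e_j^*\theta,E_{j-1}^*\ov\theta)=(E_j^*\theta,E_{j-1}^*\theta)$, and
likewise for the $d_j$. Hence
$$2\omega=(D_{k-1}^*\ov\theta,E_{k-1}^*\ov\theta)+\sum_{j=1}^{k-1}
\bigl((D_j^*\theta,D_{j-1}^*\theta)-(E_j^*\theta,E_{j-1}^*\theta)\bigr),$$
which is the two-form of \cite{B07}. Finally, $TJ$ is the stabiliser of
$\pz Q+\Lambda/z$, so $O=\Ind_Q\{\Lambda\}$. Taking $Y=\{\Lambda\}$ fixes
$\Lambda$ and divides by $T$, which gives $\cC$.
\end{proof}

\begin{proof}[Proof of the corollary in the introduction]
Write $\pz Q+\Lambda/z=a(z)/z^k$, where $a\in\lt[z]$ and $a(0)$ is regular. Let
$S$ be a small neighbourhood of $z^k$ in the space of monic polynomials of
degree $k$, so that $a$ is regular at the roots of each $f\in S$. Let
$\pi:\g\to\IC^{\dim T}$ be given by generators of the invariant polynomials, and
put
$$X=\{(f,b)\in S\times\g[z]\mid \deg b<k,\ \pi(b)\equiv\pi(a)\bmod f\}.$$
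At regular elements of $\lt$, both $G/T\times\lt\to\g$ and $\pi|_\lt$ are local
biholomorphisms. It follows that $b\mapsto\pi(b)\bmod f$ is a submersion along
$X$, and that $b\mapsto b/f$ identifies the fibre $X_f$ with the coadjoint
orbit of $a/f$. The orbit forms
$\omega(v_\xi,v_{\xi'})=-\langle b/f,[\xi,\xi']\rangle$ are holomorphic in
$(f,b)$. So Proposition \ref{prop:family} applies, and the central fibre is
$\cC$.

Outside a countable union of hypersurfaces, $f$ has simple roots $c_j$ and no
root of $G$ takes an integer value on any of the residues $a(c_j)/f'(c_j)$.
Proposition \ref{prop:fusion} and \eqref{eq:simple} then identify the fibre with
the fusion product of the corresponding $k$ simple pole spaces.
\end{proof}

\section{Additive Analogues}\label{sn:add}

We return to arbitrary $D$ and $X$, and compare $\cC(X)$ with $X$. Translate
$\Delta$ into the upper half plane $\IH$, and fix a path from $\IR$ to $p$ in
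$\ov\IH$ avoiding the interior of $\Delta$. A bar on elements of $G$ or $\g$
denotes the conjugation whose fixed group is $K$.

For $x\in X$ put $B=\Phi(x)$ and
$$A^x(z)=B(z)+\ov{B(\ov z)}.$$
This connection has polar part $B$ in $\IH$, and is $\lk$-valued on $\IR$. At
infinity $A^x=R/z+O(z^{-2})$, where $R=R(x)$ is twice the $\lk$-component of the
sum of the residues of $B$. Since $\ad R$ has imaginary eigenvalues, there is a
unique solution $F(z)z^R$ with $F$ holomorphic at $\infty$ and $F(\infty)=1$. By
uniqueness $F$ is $K$-valued on $\IR$. Start with this solution at large
positive $z$, and continue it along $\IR$ and then to $p$. The result $\Psi^x$
is $K$-valued on all of $\IR$. Define
$$\nu:X\to\cC(X),\qquad x\mapsto(x,A^x,\Psi^x).$$

Write elements of $G$ uniquely as $ue^\xi$ with $u\in K$ and $\xi\in i\lk$. Let
$\beta\in\Omega^2(G)$ be the imaginary part of the second component of
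$u\bullet\Exp\xi$.

\begin{thm}\label{thm:real}
The map $\nu$ is a $K$-equivariant real analytic diffeomorphism, and
$\mu(\nu(x))\in Ke^{\pi iR(x)}$. If $(\,,)$ is real on $\lk$, then
$$\nu^*(\im\omega-\mu^*\beta)=2\pi\re\omega_X .$$
\end{thm}

\begin{proof}
The map is real analytic and $K$-equivariant by construction. Deform $\gamma$ to
the segment $[-t,t]$ followed by the upper semicircle $\tau$ from $t$ to $-t$,
with $t$ large. Continuing $Fz^R$ along $\tau$ gives
\begin{equation}\label{eq:polar}
\mu=ue^{\pi iR},\qquad u=\Psi^x(-t)^{-1}F(-t)t^R\in K .
\end{equation}
In particular $R$ is a smooth function of $\mu$.

\emph{Injectivity.} Suppose $\nu(x)=\nu(x')$. The gauge transformation
$g=\Psi^{x'}(\Psi^x)^{-1}$ is then holomorphic on $\ov\IH$ and $K$-valued on
$\IR$, so it is entire by Schwarz reflection. By \eqref{eq:polar} we have
$R(x)=R(x')$, so $g\to1$ at infinity. Thus $g=1$ and $x=x'$.

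Similarly, suppose $d\nu(V)=0$. Then the variation of the triple is the
infinitesimal gauge transformation $\xi=\Psi_V\Psi^{-1}$, which is entire by
reflection. It vanishes at infinity because $R_V=0$. So $\xi=0$ and $V=0$. As the
dimensions agree, $\nu$ is a local diffeomorphism.

\emph{Surjectivity.} Take a triple $(x,A,\Psi)$ with $A$ defined on $\IC$, and
continue $\Psi$ to the real axis. Write $\mu=ue^{\pi iR}$ with $u\in K$ and
$R\in\lk$. Let $\Psi_\infty$ be the continuation of $\Psi$ from large positive
$z$ along large upper semicircles. Extend the trivial bundle on
$\{\im z>-1\}$ over a neighbourhood of $\infty$ by declaring
$e=\Psi_\infty z^{-R}$ to be a holomorphic frame there.

Along $\IR$ the bundle has the reduction $\Psi K$ to $K$. For large positive $z$
we have $e=\Psi z^{-R}$, and for large negative $z$ we have
$e=\Psi u|z|^{-R}$. In both cases $eK=\Psi K$. So the reduction extends smoothly
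to the circle $\IR\cup\infty$.

The bundle is trivial near the closed hemisphere $\ov\IH\cup\infty$. By the
Iwasawa decomposition of the loop group \cite[Chapter 8]{PS}, any smooth loop in
$G$ is the product of the boundary value of a holomorphic map from the disc to
$G$ with a smooth loop in $K$. So there is a frame $e'$, holomorphic on $\IH$ and
smooth on the hemisphere, which lies in the reduction along the boundary.
Multiplying by an element of $K$, we may arrange that $e'(\infty)=e(\infty)$.

In the frame $e'$ the triple becomes $(x',A',\Psi')$. Here $\Psi'$ is $K$-valued
on $\IR$, and $\Psi'_\infty=Fz^R$ with $F$ $K$-valued on the boundary and
$F(\infty)=1$. By reflection, $\Psi'$ and $F$ extend holomorphically across the
boundary. Hence $A'$ extends to a rational function which vanishes at $\infty$
and satisfies $A'(z)=\ov{A'(\ov z)}$. Its polar part in $\IH$ is $\Phi(x')$, so
$A'=A^{x'}$ and $\Psi'=\Psi^{x'}$.

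\emph{The two-form.} Write $\equiv$ for equality of pairs modulo real two-forms.
For $K$-valued maps $g\bullet h\equiv gh$, and also
$P_{[-t,t]}(A^x)\equiv\Psi^x(t)\Psi^x(-t)^{-1}$. Along $\tau$ we have
$A^x=F[R/z]$, with $F^*\theta=O(1/t)$ and so $\kappa=O(t^{-2})$. By Lemma
\ref{lem:hol},
$$P_\tau(A^x)=F(-t)\bullet\Exp(\pi iR)\bullet F(t)^{-1}+O(1/t).$$
Homotopy invariance for the connection $R/z$, applied to the two paths from $1$
to $-t$ around the half annulus, shows that $\Exp(\pi iR)$ commutes with $t^R$.
So \eqref{eq:Omega} and \eqref{eq:polar} give
$$\nu^*(\mu,\omega)\equiv u\bullet\Exp(\pi iR)+2\pi i\,\omega_X+O(1/t).$$
Take imaginary parts and let $t\to\infty$.
\end{proof}

\section{Twisted Examples}

Finally we allow a twist of finite order. Let $\sigma$ be an automorphism of $G$
which preserves $(\,,)$ and satisfies $\sigma^r=1$, and work in the group
$G\rtimes\IZ/r$. A \emph{twisted} quasi-Hamiltonian $G$-space \cite{BY} is
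defined by the same axioms as before, with $\mu$ taking values in
$\sigma^{-1}G$.

Let $\Delta$ be centred at $0$, put $\zeta=e^{2\pi i/r}$, and suppose that $D$ is
invariant under $\zeta$. Call a map $g$ or a connection $A$ \emph{equivariant} if
$$g(\zeta z)=\sigma g(z)\sigma^{-1},\qquad
\zeta A(\zeta z)=\sigma A(z)\sigma^{-1}.$$
The equivariant jets form a group $G_D^\sigma$, and the equivariant polar parts
form the dual of its Lie algebra. For a Hamiltonian $G_D^\sigma$-space $X$,
define $\cC^\sigma(X)$ as before, but using only equivariant connections and
gauge transformations. No condition is placed on $\Psi$. Let $\gamma$ now be the
arc from $p$ to $\zeta p$, and put
$$(\mu,\omega)=(\sigma^{-1}\bullet P_\gamma(A))^{\Psi(p)}
+\frac{2\pi i}r\,\omega_X .$$
Thus $\Psi(\zeta z)=\sigma\Psi(z)\mu$.

\begin{thm}\label{thm:twist}
\emph{1)} $\cC^\sigma(X)$ is a twisted quasi-Hamiltonian $G$-space of dimension
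$\dim X+\dim G/G^\sigma$.

\emph{2)} Let $D=k(0)$, let $Q$ be equivariant, and let $Y$ be a Hamiltonian
$H^\sigma$-space. Then $\cC^\sigma(G_k^\sigma\times_{(HJ)^\sigma}Y)$ is given by
\eqref{eq:fis} with $M=\cC_H^\sigma(Y)$, keeping only the Stokes groups of the
rays which meet $\gamma$.
\end{thm}

The space in 2) is the gluing of $M$ to the twisted fission space of \cite{BY}
attached to $Q$, viewed as a ramified irregular type in the coordinate $z^r$.

\begin{proof}
1) Lemma \ref{lem:quot} gives the manifold structure and the dimension. For
equivariant $g$ and $A$ the form $\kappa\,dz$ is invariant under $\zeta$, so its
integral along $\gamma$ is $1/r$ times its integral around $\partial\Delta$. Also
$\sigma^{-1}\bullet g(\zeta p)=g(p)\bullet\sigma^{-1}$. With these two
observations, gauge invariance, (QH1) and (QH2) follow exactly as in the proof of
Theorem \ref{thm:main}. For (QH3) see the appendix.

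2) Each construction in Section \ref{sn:stokes} can be made equivariantly. In
Lemma \ref{lem:formal} the equation for $\xi$ is linear, so its solution may be
averaged. If $\wh F$ and $L$ are equivariant, then so is the collection $(F_j)$,
by the uniqueness in (S).

Conversely, given $S_j$ for the rays meeting $\gamma$, define $\Sigma_j$ and
$\phi_j$ on the other sectors by equivariance. The holomorphic bundle defined by
$\alpha$ is then equivariant. It has a local equivariant holomorphic frame, as
one sees by linearising the finite group action at the fixed point $1$ of the
fibre over $z=0$. So $g$ may be chosen equivariant. The bundle on $\IC$ formed in
Proposition \ref{prop:fusion}, with $m=1$, is equivariantly trivial near $0$, and
hence equivariantly trivial as a topological bundle. It is therefore so
holomorphically, since over a Stein manifold with a finite group action
topologically isomorphic equivariant principal bundles are holomorphically
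isomorphic \cite{HK}.

This gives the holomorphic bijection, which is then a biholomorphism. The
computation of the two-form is unchanged, except that it runs along the arc
$\gamma$. The relation $F_s=F_0$ becomes
$F_{s/r}(\zeta z)=\sigma F_0(z)\sigma^{-1}$, and the residue term is divided
by $r$.
\end{proof}

\appendix
\section{Quotient and Kernel Calculations}

We use the following theorem \cite[III, \S1.5, Proposition 10]{Bou}. Suppose a
complex Banach Lie group acts holomorphically, freely and properly on a complex
Banach manifold, and that at each point the infinitesimal action is injective
with closed complemented image. Then the quotient is a Hausdorff complex
manifold, and the projection is a principal bundle.

\begin{lem}\label{lem:quot}
These hypotheses hold for the action of $\G$ on $Z=X\times\cO\times G$, and the
orbits have codimension $\dim X$. The same is true if $X$ is the total space of a
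holomorphic family. The hypotheses also hold in the twisted case, where the
codimension is $\dim X+\dim G/G^\sigma$.
\end{lem}

\begin{proof}
Regard $\cO$ as a closed subspace of $C(\partial\Delta,\g)$. There are no poles
on $\partial\Delta$, so the $\cO$-component $g[A]-\Phi(gx)$ of the action is
holomorphic, whether or not $D$ varies. The action is free, since $g\Psi=\Psi$
forces $g=1$. Likewise the infinitesimal action is injective.

For properness, embed $G$ as a closed subgroup of some $SL_n(\IC)$. Suppose that
$(x_i,A_i,\Psi_i)$ and its transform $(x_i',A_i',\Psi_i')$ by $g_i\in\G$ both
converge. Then
$$g_i=\Psi_i'\Psi_i^{-1}\qquad\text{and}\qquad\pz g_i=A_i'g_i-g_iA_i$$
converge uniformly on $\partial\Delta$. By the maximum principle they converge
uniformly on $\Delta$. So $g_i$ converges in $\G$.

The inclusion $\Lie\G\subset\cO$ is compact, by the Arzel\`a--Ascoli theorem.
Hence the infinitesimal action $\Lie\G\to T_xX\oplus\cO\oplus\g$ differs by a
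compact operator from
$$\xi\mapsto(0,\pz\xi,\xi(p)).$$
This last map is injective with cokernel $T_xX$. So the infinitesimal action is
Fredholm of index $-\dim X$. Being injective, it has closed image of codimension
$\dim X$. In the twisted case $\pz$ is surjective on the equivariant subspaces,
with kernel $\g^\sigma$, so the cokernel above becomes
$T_xX\oplus\g/\g^\sigma$.
\end{proof}

\begin{proof}[Proof of (QH3)]
Work with triples having $\Psi(p)=1$. Let $V=(x_V,A_V)$ represent a vector in
$\ker\omega\cap\ker d\mu$, and put $\xi=\Psi_V\Psi^{-1}$. Since $\mu_V=0$, the
function $\xi$ is single-valued on an annulus adjoining $\partial\Delta$. It is
holomorphic inside this annulus and $C^1$ up to $\partial\Delta$, and it
satisfies
$$\xi(p)=0,\qquad A_V=\pz\xi-[A,\xi].$$
Integrating \eqref{eq:main} by parts and using \eqref{eq:var}, we find that for
every tangent vector $W$
$$0=\omega(V,W)=2\pi i\,\omega_X(x_V,x_W)+\int_{\partial\Delta}(\xi,A_W)\,dz .$$
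First take $x_W=0$, and let $A_W$ be any $\g$-valued polynomial. This shows that
the negative Laurent coefficients of $\xi$ vanish. So $\xi\in\Lie\G$, and
$A_V=\pz\xi-[A,\xi]$ holds throughout $\Delta$.

Subtracting the infinitesimal gauge transformation $\xi$, we may therefore assume
that $A_V=0$. The equation now says that $\omega_X(x_V,x_W)=0$ for every $W$.
Since $x_W$ is an arbitrary vector in $T_xX$, it follows that $x_V=0$. Thus $V$ is
zero on $\cC(X)$.

In the twisted case, $\mu_V=0$ implies that $\xi$ is equivariant. The same
equation then holds, divided by $r$, for equivariant $A_W$. Averaging a polynomial
$A_W$ over the cyclic group does not change
$\int_{\partial\Delta}(\xi,A_W)\,dz$. So this integral again vanishes for all
polynomials, and the argument concludes as before.
\end{proof}

\end{document}
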